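\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Gaussian multiterminal source coding]{Gaussian multiterminal source coding:\\ one-factor sources and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
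The rate-distortion region of the quadratic gaussian multiterminal source coding problem is determined for any number of sources that are conditionally independent given one gaussian factor, with a separate distortion constraint on every source. This contains the two-encoder and CEO theorems, and settles the three-encoder problem whenever the product of the three partial correlations is nonnegative. The minimum sum rate is also determined for every Gauss--Markov chain. In both cases gaussian test channels are optimal. For general covariances they can miss the minimum sum rate by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $(X_0,X_1,\dots,X_L)$ is a centered gaussian vector, and $X:=(X_1,\dots,X_L)$ has positive-definite covariance $\Sigma$. The variables $X_1,\dots,X_L$ are observed by separate encoders, while $X_0$ is not observed. For $A\subseteq[L]:=\{1,\dots,L\}$ we write $X_A:=(X_i)_{i\in A}$ and $R(A):=\sum_{i\in A}R_i$, and we let $\one_A\in\R^L$ be the indicator vector of $A$. We abbreviate $\one:=\one_{[L]}$, $e_i:=\one_{\{i\}}$ and $-i:=[L]\setminus\{i\}$. Logarithms are natural.

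A \emph{code} of blocklength $n$ acts on $n$ independent copies of the sources. Encoder $i$ maps its block $X_i\in\R^n$ to a message $M_i$ in a finite set of size $e^{nR_i}$. From $M:=(M_1,\dots,M_L)$ a decoder forms estimates $\hat X_0,\dots,\hat X_L$, with distortions
$$D_i:=\|X_i-\hat X_i\|^2,\qquad\text{where }\|V\|^2:=n^{-1}\EE|V|^2 .$$
A gaussian variable that appears together with messages always stands for its block of $n$ copies.

\subsection{The rate-distortion region}

\begin{definition}
The \emph{rate-distortion region} $\cR$ is the closure of the set of pairs $(R,D)$ that dominate, coordinatewise, the rates and distortions of some code.
\end{definition}

The constraint on $X_i$ is vacuous when $D_i\geq\Var(X_i)$, so any of the sources may be left unconstrained. A \emph{gaussian test channel} is given by $\gamma\in[0,\infty)^L$ through $U_i:=\sqrt{\gamma_i}X_i+Z_i$, where the $Z_i$ are independent standard gaussians, independent of everything else. Put
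$$F_\gamma(A):=I(X;U_A\mid U_{A^c}),\qquad K_i=K_i(\gamma):=\Var(X_i\mid U).$$
Let $\cG$ be the set of $(R,D)$ for which some $\gamma$ satisfies
\begin{align}
R(A)\geq F_\gamma(A)\ \text{ for all }A\subseteq[L],\qquad D_i\geq K_i(\gamma)\ \text{ for all }0\leq i\leq L. \label{BT}
\end{align}
The Berger--Tung coding theorem \cite{Berger,Tung} gives $\cG\subseteq\cR$. Finding $\cR$ is the quadratic gaussian multiterminal source coding problem.

For two encoders with constraints on $X_1$ and $X_2$, equality was proved by Wagner, Tavildar and Viswanath \cite{WTV}, completing work of Oohama \cite{O97}. For more encoders, the region is known when there is a single distortion constraint and the sources have a suitable Markov structure. These are the CEO theorem of Oohama \cite{O05} and Prabhakaran, Tse and Ramchandran \cite{PTR}, and its extension to trees \cite{TVW}. With $L\geq3$ and constraints on all sources, the sum rate is known for equal positive correlations, equal variances and equal distortions \cite{WTV}. Further results require the covariance and the distortions to satisfy a matching condition, as they do at high resolution \cite{WCW,YZX,O14,WC}. Our main result puts no condition on the distortions.

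\begin{definition}
The sources are \emph{one-factor} if $X_i=\ell_iX_0+N_i$ for $1\leq i\leq L$, where $\ell_i\in\R$ and $X_0,N_1,\dots,N_L$ are independent. The $N_i$ are allowed to be degenerate.
\end{definition}

\begin{theorem}\label{thm:main}
For one-factor sources, $\cR=\cG$.
\end{theorem}

In particular $\cG$ is convex, so time sharing is not needed. For three encoders, the hypothesis is implied by a sign condition.

\begin{corollary}[Three encoders]\label{cor:three}
Let $L=3$ and $\Omega:=\Sigma^{-1}$. If $\Omega_{12}\Omega_{13}\Omega_{23}\leq0$, then for all distortions $D_1,D_2,D_3$, with $X_0$ unconstrained, the achievable rates are exactly those given by \eqref{BT}.
\end{corollary}

\begin{proof}
After changing signs and scales, the sources have unit variance and $\Omega$ has nonpositive off-diagonal entries. The correlations then satisfy $r_{ij}\geq r_{ik}r_{jk}\geq0$ for distinct $i,j,k$. If all are positive, put $\ell_i:=(r_{ij}r_{ik}/r_{jk})^{1/2}\leq1$. Otherwise one source, say $X_1$, is independent of the others, and we put $\ell_1:=0$ and $\ell_2=\ell_3:=\sqrt{r_{23}}$. In both cases $r_{ij}=\ell_i\ell_j$ for $i\ne j$, so $X$ has a one-factor representation.
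\end{proof}

As far as I know, the three-encoder region had not been determined at all distortions on any open set of covariances.

\begin{example}
Sources with a common correlation $r\in[0,1)$ are one-factor. Theorem \ref{thm:main} therefore extends the symmetric sum-rate result of \cite{WTV} to unequal distortions and to the entire region.
\end{example}

The proof resembles the one by which Courtade and Liu \cite{CL}, building on Lehec \cite{Lehec14}, establish gaussian saturation in the forward-reverse Brascamp--Lieb inequality. One first derives optimality conditions for the gaussian problem. A stochastic representation based at the gaussian optimizer then expresses the general problem through quadratic energies, which the optimality conditions allow one to compare. The difficulty here is that the energies live at different levels of conditioning. We compare them by conditioning on a random point of a Brownian path from $X_0$ to $X_i$.

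\subsection{The sum rate}

In this subsection $X_0$ is unconstrained. Let $R_{\rm sum}(D)$ be the least value of $R([L])$ with $(R,D)\in\cR$, and define its gaussian counterpart
$$R_g(D):=\min\{I(X;U): K_i(\gamma)\leq D_i,\ 1\leq i\leq L\}.$$

\begin{theorem}\label{thm:chain}
If $X_1,\dots,X_L$ is a Markov chain, then $R_{\rm sum}(D)=R_g(D)$ for all $D\in(0,\infty)^L$.
\end{theorem}

\begin{example}\label{ex:AR}
Let $\Sigma_{ij}=r^{|i-j|}$ with $0<r<1$, and let every distortion equal $d\in(0,1]$. If $p\in(0,r]$ solves $p/(1-p^2)=dr/(1-r^2)$, then (see Remark \ref{rmk:AR})
$$R_{\rm sum}=\frac L2\log\frac1d+\frac{L-1}2\log\frac{1-r^2}{1-p^2}.$$
\end{example}

Some hypothesis on $\Sigma$ is needed. Krithivasan and Pradhan \cite{KP} showed that lattice codes can beat gaussian test channels when a difference of two sources is to be recovered. Their scheme also has the following consequence for the sum rate with individual constraints.

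\begin{proposition}\label{prop:gap}
For every $C$ there are $L$, $\Sigma$ and $D$ with $R_{\rm sum}(D)\leq\log4$ and $R_g(D)\geq C$. The lower bound persists under time sharing among gaussian test channels.
\end{proposition}

The problem for arbitrary $\Sigma$ is not settled here.

\subsection{Outline of the paper}
Section \ref{sec:factor} develops two identities that compare a code with a gaussian test channel, and uses them to prove Theorem \ref{thm:main}. Section \ref{sec:sum} proves Theorem \ref{thm:chain} and Proposition \ref{prop:gap}. Section \ref{sec:conn} relates the argument to earlier ones. A routine approximation is left to the appendix.

\section{The One-Factor Case}\label{sec:factor}

Call a code \emph{regular} if each encoder first adds private $N(0,\eta I_n)$ noise to its input, for some $\eta>0$. By Appendix \ref{app}, it suffices to prove our converses for regular codes, and for a dense set of models in the class considered.

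\subsection{Comparing a code with a gaussian test channel}\label{sec:compare}

The sources in this subsection are arbitrary. Fix a regular code and any $\gamma\in[0,\infty)^L$. After discarding unused messages, the likelihoods $p_i(m|x):=\PP(M_i=m\mid X_i=x)$ are positive and smooth, with bounded gradients. Define
$$\psi_i:=\nabla_x\log p_i(M_i|X_i),\qquad J_i:=\|\psi_i\|^2\leq1/\eta,\qquad \varphi_i:=\psi_i+\gamma_iX_i .$$
Given the sources, the $\psi_i$ are independent and centered. For $a\in\R^L$ and a collection of random variables $\mathcal Y$, put
\begin{align}
Q(a\mid\mathcal Y):=\Big\|\sum_ia_i\big(\varphi_i-\EE[\varphi_i\mid\mathcal Y]\big)\Big\|^2-\sum_ia_i^2(J_i-\gamma_i). \label{defQ}
\end{align}
This is a quadratic form in $a$, not necessarily positive. The second sum does not depend on $\mathcal Y$, so $Q$ inherits two properties of conditional variance. It decreases when $\mathcal Y$ is enlarged, and it is additive over groups of indices whose $\varphi_i$ are conditionally independent given $\mathcal Y$.

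Below, $\xi$ and $Y$ are centered, jointly gaussian with the sources, and independent of the $Z_i$ and of the private noises. The variable $\xi$ is scalar.

\begin{lemma}\label{lem:mmse}
Let $S\subseteq[L]$. Put $a_i:=\Cov(\xi,X_i\mid Y,U_S)$ for $i\in S$, and $a_i:=0$ otherwise. Then
$$\big\|\xi-\EE[\xi\mid Y,M_S]\big\|^2-\Var(\xi\mid Y,U_S)=Q(a\mid Y,M_S).$$
\end{lemma}

\begin{proof}
Let $e:=\xi-\EE[\xi\mid Y,U_S]$. For $i\in S$ we have $\Cov(e,X_i)=a_i$ and $\Cov(e,U_i)=0$, so the coefficient of $U_i$ in $\EE[\xi\mid Y,U_S]$ is $a_i\sqrt{\gamma_i}$. Hence, for a linear function $f$,
$$\zeta:=e+\sum_ia_i\sqrt{\gamma_i}Z_i=\xi-\sum_ia_i\gamma_iX_i-f(Y).$$
This variable is independent of $Y$, and
$$\Cov(\zeta,X_i)=a_i\ \ (i\in S),\qquad \Cov(\zeta,\xi)=\Var e,\qquad \Var\zeta=\Var e-\sum_ia_i^2\gamma_i .$$
Now pass to blocks and set $e':=\zeta-\sum_ia_i\psi_i$. Gaussian integration by parts against $\prod_{i\in S}p_i(m_i|X_i)$, conditionally on $Y$, gives $\EE[e'\mid Y,M_S]=0$. Also
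$$\|e'\|^2=\Var e+\sum_ia_i^2(J_i-\gamma_i),\qquad n^{-1}\EE\langle e',\xi\rangle=\Var e .$$
Since $\sum_ia_i\varphi_i=\xi-e'-f(Y)$, the first term of \eqref{defQ} equals
$$\big\|\xi-\EE[\xi\mid Y,M_S]-e'\big\|^2=\big\|\xi-\EE[\xi\mid Y,M_S]\big\|^2-2\Var e+\|e'\|^2 .$$
Substituting the value of $\|e'\|^2$ proves the claim.
\end{proof}

For a gaussian variable or vector $Y$, define the information gap
$$\Delta(Y;S):=\tfrac2nI(Y;M_S)-2I(Y;U_S).$$

\begin{lemma}\label{lem:info}
Put $b_i:=\Cov(\xi,X_i\mid U_S)/\Var(\xi\mid U_S)$ for $i\in S$, and $b_i:=0$ otherwise. Suppose that each $Y_\tau$ is a nonzero multiple of $\xi$ plus gaussian noise independent of $(\xi,X_S)$, and that $y(\tau):=\Var(\xi\mid Y_\tau,U_S)$ increases continuously from $y(0)=0$. Then $Q(b\mid Y_\tau,M_S)$ is nondecreasing in $\tau$, and
\begin{align}
\Delta(\xi;S)-\Delta(Y_T;S)=-\int_0^TQ(b\mid Y_\tau,M_S)\,dy(\tau). \label{info}
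\end{align}
If $y(\infty)=\Var(\xi\mid U_S)$, this also holds for $T=\infty$, with $\Delta(Y_\infty;S):=0$.
\end{lemma}

\begin{proof}
Only the joint law of $Y_\tau$ with $(\xi,X_S)$ matters, so we may reparametrize and take $Y=\sqrt s\,\xi+N$ with $N$ standard. A smaller $s$ gives a degraded observation, which proves monotonicity.

For any $V\in\R^n$ with finite second moment, the formula of Guo, Shamai and Verd\'u \cite{GSV} states that $\frac{d}{ds}I(V;\sqrt sV+N)=\frac12\EE|V-\EE[V\mid\sqrt sV+N]|^2$. Apply it to $I(Y;M_S)=I(\xi;Y)-I(\xi;Y\mid M_S)$, and to the same identity for $U_S$. Since $\Cov(\xi,X_i\mid Y,U_S)=yb_i$ and $dy/ds=-y^2$, Lemma \ref{lem:mmse} gives
$$\frac{d}{ds}\Delta(Y;S)=-Q(yb\mid Y,M_S)=Q(b\mid Y,M_S)\frac{dy}{ds}.$$
Now integrate. As $s\to\infty$ we have $\Delta(Y;S)\to\Delta(\xi;S)$, by data processing and lower semicontinuity of mutual information.
\end{proof}

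Take $\xi=X_i$ and $S=[L]$ in both lemmas, with no side information in the first, and bound the integrand of \eqref{info} by $Q(b\mid M)$. This yields
\begin{align}
D_i/K_i-1\geq\delta_i,\qquad \Delta(X_i;[L])\geq-\delta_i,\qquad\text{where }\delta_i:=K_i^{-1}Q\big(\Cov(X,X_i\mid U)\,\big|\,M\big). \label{root}
\end{align}
In our other uses of \eqref{info}, $y(\tau)=(c+1/\tau)^{-1}$ for some $c\geq0$. This function is concave, and therefore
\begin{align}
\text{the law $dy/y(T)$ on $[0,T]$ is stochastically smaller than the uniform law.} \label{order}
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}

By density and scaling, we may assume that $\Var X_0>0$, $\ell_i=1$ and $\sigma_i^2:=\Var N_i>0$. To a test channel $\gamma$ we attach the quantities
$$\beta_i:=\frac1{1+\gamma_i\sigma_i^2},\qquad v_S:=\Var(X_0\mid U_S)=\Big(\frac1{\Var X_0}+\sum_{i\in S}\frac{1-\beta_i}{\sigma_i^2}\Big)^{-1},\qquad v:=v_{[L]},$$
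$$t_i:=\frac{v\beta_i}{\sigma_i^2},\qquad \rho_i^2:=\frac{t_i}{1+t_i},\qquad z_i:=\one+\frac{e_i}{t_i},\qquad \rho_0:=1,\qquad z_0:=\one .$$
For $i,j\geq1$ we have $\Cov(X_i,X_j\mid U)=v\beta_i\beta_j+\sigma_i^2\beta_i1_{i=j}$ and $\Cov(X_0,X_i\mid U)=v\beta_i$. Thus $\rho_i$ is the correlation of $X_0$ and $X_i$ given $U$.

Given nonnegative weights $(\alpha_i)_{1\leq i\leq L}$ on the rates and $(w_i)_{0\leq i\leq L}$ on the distortions, put
\begin{align}
u_i:=\rho_i^2w_i,\quad W:=\sum_{i=0}^Lu_i,\quad S_s:=\{i:\alpha_i\leq s\},\quad \nu(a):=a-W-\int_a^\infty\Big(\frac{v_{S_s}}v-1\Big)ds. \label{defnu}
\end{align}
The function $\nu$ is continuous and strictly increasing, with $\nu'(s)=v_{S_s}/v$ almost everywhere. Moreover $\nu(a)\leq a-W$, with equality at $a=\max_i\alpha_i$.

We need two propositions, whose proofs are postponed. The first concerns only the gaussian problem.

\begin{proposition}[Optimality conditions]\label{prop:kkt}
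Suppose that the pair $(R,D)$ of a regular code is not in $\cG$. Then there are nonnegative $\gamma,\alpha,w$ such that
\begin{gather}
2\int_0^\infty\big(R(S_s^c)-F_\gamma(S_s^c)\big)ds+\sum_{i=0}^Lw_i\Big(\frac{D_i}{K_i}-1\Big)<0, \label{violate}\\
\alpha_i+t_i\nu(\alpha_i)=(1+\rho_i^2)w_i,\qquad 1\leq i\leq L. \label{kkt}
\end{gather}
\end{proposition}

The second describes an arbitrary code by a linear perturbation $\varepsilon$ of the test channel, together with positive-semidefinite corrections. We write $P(z)$ for a quadratic form and $P(z,z')$ for its bilinear form.

\begin{proposition}\label{prop:outer}
For every regular code and every $\gamma$, there are $\varepsilon\in\R^L$ and quadratic forms $P,P_1,\dots,P_L$ on $\R^L$, with $0\leq P_i\leq P$ and $P_i(e_i)=0$, that have the following properties. Put $E_S:=\sum_{j\in S}t_j\varepsilon_j$, $E:=E_{[L]}$, $\varepsilon_0:=0$ and $P_0:=0$. Then, for $S\subseteq[L]$ and $0\leq i\leq L$,
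\begin{align}
\Delta(X;S)&=\Delta(X_0;S)+\textstyle\sum_{j\in S}\varepsilon_j, \label{oa}\\
D_i/K_i-1&\geq\rho_i^2\big(P(z_i)-E\big)-(1+\rho_i^2)\varepsilon_i, \label{ob}\\
\Theta:=E-\Delta(X_0;[L])&\leq\rho_i^2P(z_i)+(1-\rho_i^2)P_i(\one)\leq P(z_i), \label{oc}\\
\Delta(X_0;S)&\leq\frac{v_S}v\big(E_S-P_i(\one_S)\big)\qquad\text{if }i\in[L]\setminus S. \label{od}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a regular code has $(R,D)\notin\cG$. Choose $\gamma,\alpha,w$ by Proposition \ref{prop:kkt}, and apply Proposition \ref{prop:outer} with this $\gamma$. Label the encoders so that $\alpha_1=\max_i\alpha_i$, and put $\nu_i:=\nu(\alpha_i)$. Thus $\nu_1=\alpha_1-W$.

We have $nR(S^c)\geq I(X;M_{S^c}\mid M_S)=I(X;M)-I(X;M_S)$. If $1\notin S$, then \eqref{oa} and \eqref{od} give
$$2R(S^c)-2F_\gamma(S^c)\geq\sum_{i\notin S}\varepsilon_i+E-\Theta-\frac{v_S}v\big(E_S-P_1(\one_S)\big).$$
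Integrate this with $S=S_s$ over $0<s<\alpha_1$, and add \eqref{ob} with weights $w_i$. The resulting coefficient of $\varepsilon_i$ is
$$\alpha_i+t_i\Big(\alpha_1-W-\int_{\alpha_i}^{\alpha_1}\frac{v_{S_s}}v\,ds\Big)-(1+\rho_i^2)w_i,$$
which vanishes by \eqref{kkt}. So the left side of \eqref{violate} is at least
$$G:=\sum_{i=0}^Lu_iP(z_i)-\alpha_1\Theta+\int_0^{\alpha_1}P_1(\one_{S_s})\,d\nu(s).$$
We obtain a contradiction by showing that $G\geq0$. If $\nu_1\leq0$, then $\alpha_1\leq W$, and this follows from $\Theta\leq\min_iP(z_i)$. Assume henceforth that $\nu_1>0$.

We first extract an inequality from \eqref{kkt}. Multiplying it by $1-\rho_i^2$ shows that
$$m_i:=w_i+\rho_i^2(W-u_i)=(1-\rho_i^2)\alpha_i+\rho_i^2(\nu_i+W).$$
Since $\nu_i+W\leq\alpha_i\leq\alpha_1$, with equalities for $i=1$, we have $\nu_i+W\leq m_i\leq m_1$. The first inequality reads
\begin{align}
\nu_i\leq(1-\rho_i^2)\big(w_i-(W-u_i)\big),\qquad\text{with equality for }i=1. \label{nubound}
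\end{align}
For $j\geq2$ put $T_j:=W-u_1-u_j\geq0$. The inequality $m_j\leq m_1$ gives
$$(1-\rho_1^2\rho_j^2)(w_j-w_1)\leq(\rho_1^2-\rho_j^2)T_j\leq(1-\rho_1^2\rho_j^2)T_j .$$
Hence $w_j\leq w_1+T_j$, and so $W-u_j=\rho_1^2w_1+T_j\geq\rho_1^2w_j$. By \eqref{nubound},
$$c_j:=t_j\max(\nu_j,0)\leq(1-\rho_1^2)u_j .$$
Together with the case $i=1$ of \eqref{nubound}, this shows that
$$\mu:=\frac{\nu_1+\sum_{j\geq2}c_j}{1-\rho_1^2}\leq w_1 .$$

Consequently
$$\alpha_1=\mu+(u_1-\mu\rho_1^2)+u_0+\sum_{j\geq2}(u_j-c_j)$$
is a decomposition into nonnegative terms. Use the first bound of \eqref{oc}, for $i=1$, with weight $\mu$. Use the second bound with each of the remaining weights. The result is
$$\alpha_1\Theta\leq\sum_{i=0}^Lu_iP(z_i)-\sum_{j\geq2}c_jP(z_j)+\Big(\nu_1+\sum_{j\geq2}c_j\Big)P_1(\one).$$
Also $P(z_j)\geq P_1(z_j)\geq P_1(\one)+2P_1(\one,e_j)/t_j$. Since $P_1(\one,e_1)=0$, it follows that
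$$G\geq2\sum_{j=1}^L\max(\nu_j,0)P_1(\one,e_j)-\nu_1P_1(\one)+\int_0^{\alpha_1}P_1(\one_{S_s})\,d\nu(s).$$
Let $A_y:=\{j:\nu_j>y\}$, so that $S_s$ is the complement of $A_{\nu(s)}$. Substitute $y=\nu(s)$, recall that $\nu(0)\leq0$, and discard the part $y<0$ of the integral. This leaves
$$G\geq\int_0^{\nu_1}\Big(2P_1(\one,\one_{A_y})-P_1(\one)+P_1(\one-\one_{A_y})\Big)dy=\int_0^{\nu_1}P_1(\one_{A_y})\,dy\geq0,$$
as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:outer}}

Let $B_1,\dots,B_L$ be independent Brownian motions, independent of $X_0$. Put $X_i(\tau):=X_0+B_i(\tau)$, and realize $X_i$ as $X_i(\sigma_i^2)$. Rescale $Q$ by
$$q(z\mid\mathcal Y):=v\,Q\big((\beta_jz_j)_j\mid\mathcal Y\big).$$
The covariance formulas above give $\delta_i=\rho_i^2q(z_i\mid M)$ for $0\leq i\leq L$. Define
$$\varepsilon_i:=\Delta(X_i;\{i\})-\Delta(X_0;\{i\})=\tfrac2nI(X_i;M_i\mid X_0)-2I(X_i;U_i\mid X_0).$$
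Then \eqref{oa} is the chain rule, because the pairs $(X_j,M_j)$ are independent given $X_0$.

We apply Lemma \ref{lem:info} along the path from $X_0$ to $X_i$, once in each direction. First take $\xi=X_0$, $Y_\tau=X_i(\tau)$ and $S\not\ni i$. Then $b_j=\beta_j$ on $S$, and $y=y_S(\tau):=v_S\tau/(v_S+\tau)$. Let $\pi_i$ be the probability law on $[0,\sigma_i^2]$ proportional to $dy_{-i}$. Since $y_{-i}(\sigma_i^2)=\Var(X_0\mid X_i,U)=v(1-\rho_i^2)$, we obtain
\begin{align}
\Delta(X_0;-i)-\Delta(X_i;-i)=-(1-\rho_i^2)\int q(\one_{-i}\mid X_i(\tau),M_{-i})\,d\pi_i(\tau). \label{inward}
\end{align}
For general $S\not\ni i$ we have $v_S\geq v_{-i}$. Hence $y_S/v_S\leq y_{-i}/v_{-i}$, and the law $dy_S/v_S$ on $(0,\infty)$ is stochastically larger than $\pi_i$. Using $T=\infty$, monotonicity in $\tau$, and then further conditioning, we get
\begin{align}
-\Delta(X_0;S)=\frac1v\int_0^\infty q(\one_S\mid X_i(\tau),M_S)\,dy_S\geq\frac{v_S}v\int q(\one_S\mid X_i(\tau),M_{-i})\,d\pi_i . \label{subset}
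\end{align}

For the other direction take $\xi=X_i$, $Y_\tau=X_i(\sigma_i^2-\tau)$ and $S=\{i\}$. Now $b=e_i$, $y(\tau)=(\gamma_i+1/\tau)^{-1}$ and $y(\sigma_i^2)=v\beta_i^2/t_i$. So $-t_i\varepsilon_i$ is an average of the nonincreasing function
$$g_i(\tau):=q(e_i\mid X_i(\tau),M_i),\qquad0\leq\tau\leq\sigma_i^2 .$$
By \eqref{order} and the reversal of time, the averaging law is stochastically larger than the uniform law, whereas $\pi_i$ is smaller. Therefore
\begin{align}
-t_i\varepsilon_i\leq\int g_i\,d\pi_i\leq g_i(0). \label{outward}
\end{align}

We can now define the forms. With $z^{(i)}:=z-z(i)e_i$, where $z(i)$ is the $i$th coordinate of $z$, put
$$P(z):=q(z\mid M)+\sum_jt_j\varepsilon_jz(j)^2,\qquad P_i(z):=\int q(z^{(i)}\mid X_i(\tau),M_{-i})\,d\pi_i+\sum_{j\neq i}t_j\varepsilon_jz(j)^2 .$$
Clearly $P_i(e_i)=0$. For $\tau\leq\sigma_i^2$, the pair $(X_i,M_i)$ is independent of $(X_{-i},M_{-i})$ given $X_i(\tau)$. Conditioning on $X_i(\tau)$, and then also on $X_0$, gives
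$$q(z\mid M)\geq z(i)^2g_i(\tau)+q(z^{(i)}\mid X_i(\tau),M_{-i}),\qquad q(z^{(i)}\mid X_i(\tau),M_{-i})\geq\sum_{j\neq i}z(j)^2g_j(0).$$
Averaging over $\pi_i$ and using \eqref{outward} shows that $P\geq P_i\geq0$.

Inequality \eqref{od} is now a restatement of \eqref{subset}. Since $\rho_i^2(2+1/t_i)=1+\rho_i^2$ for $i\geq1$, we have
$$\delta_i=\rho_i^2\big(P(z_i)-E\big)-(1+\rho_i^2)\varepsilon_i,\qquad 0\leq i\leq L.$$
So \eqref{root} gives \eqref{ob}, and also \eqref{oc} for $i=0$. For $i\geq1$, expand $I(X_0,X_i;M)$ and $I(X_0,X_i;U)$ in both orders. With \eqref{root} and \eqref{inward} this gives
\begin{align*}
\Delta(X_0;[L])+\varepsilon_i&=\Delta(X_i;[L])+\Delta(X_0;-i)-\Delta(X_i;-i)\\
&\geq-\delta_i-(1-\rho_i^2)\big(P_i(\one)-E+t_i\varepsilon_i\big).
\end{align*}
As $(1-\rho_i^2)t_i=\rho_i^2$, this simplifies to the first inequality of \eqref{oc}. The second follows from $P_i(\one)=P_i(z_i)\leq P(z_i)$. \qed

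\subsection{Proof of Proposition \ref{prop:kkt}}

Minimize $\kappa$ over $(\gamma,\kappa)\in[0,\infty)^L\times\R$, subject to
$$F_\gamma(A)\leq R(A)+\kappa|A|\quad(A\neq\emptyset),\qquad K_i(\gamma)\leq D_i\quad(0\leq i\leq L).$$
The estimates $\hat X_i$ take finitely many values, so $D_i>\Var(X_i\mid X)$ and the constraints are feasible. Since $F_\gamma([L])\to\infty$ as $|\gamma|\to\infty$, a minimizer exists, and $\kappa>0$ by hypothesis.

Increasing all the $\gamma_i$ decreases every $K_i$ at a nonzero rate, and $\kappa$ can be increased as fast as we like. The Karush--Kuhn--Tucker conditions therefore apply. They provide multipliers $\lambda_A,\omega_i\geq0$, supported on tight constraints, such that $\sum_A\lambda_A|A|=1$ and $\sum_A\lambda_AF_\gamma(A)+\sum_i\omega_iK_i(\gamma)$ is \emph{stationary} at the minimizer. By this we mean that its $i$th partial derivative is nonnegative, and vanishes if $\gamma_i>0$.

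Put $\alpha_i:=\sum_{A\ni i}\lambda_A$, $w_i:=\omega_iK_i$ and $\hat F_\gamma:=\int_0^\infty F_\gamma(S_s^c)\,ds$. We claim that $\hat F_\gamma\geq\sum_A\lambda_AF_\gamma(A)$ for every $\gamma$. To see this, order the encoders by decreasing $\alpha_i$, and let $r_i:=I(X;U_i\mid U_{i+1},\dots,U_L)$. Then $\hat F_\gamma=\sum_i\alpha_ir_i=\sum_A\lambda_Ar(A)$. Also $r(A)\geq F_\gamma(A)$, because the $U_i$ are independent given $X$. This proves the claim. At the minimizer, on the other hand,
$$\hat F_\gamma\leq\sum_i\alpha_i(R_i+\kappa)=\sum_A\lambda_AF_\gamma(A).$$
So equality holds there. This has two consequences. First, the left side of \eqref{violate} equals $-2\kappa$. Second, $\hat F_\gamma+\sum_i\omega_iK_i$ is stationary, since it exceeds a stationary function by a nonnegative function that vanishes at the minimizer.

Replace $\omega$ and $w$ by twice themselves, which does not affect \eqref{violate}. In the coordinates $x_i:=-\log\beta_i$,
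$$2\hat F_\gamma=\sum_i\alpha_ix_i+\int_0^\infty\log\frac{v_{S_s}}v\,ds,\quad \frac{\partial\log v_S}{\partial x_i}=-t_i\frac{v_S}v1_{i\in S},\quad \frac{\partial\log K_j}{\partial x_i}=-\rho_j^2t_i-(1+\rho_i^2)1_{i=j}.$$
Stationarity of $2\hat F_\gamma+\sum_i\omega_iK_i$ thus says that
$$\alpha_i+t_i\nu(\alpha_i)\geq(1+\rho_i^2)w_i,\qquad\text{with equality if }\gamma_i>0 .$$
If $\gamma_i=0$, then neither $\hat F_\gamma$ nor the function $\nu$ depends on $\alpha_i$. Since $\nu(0)\leq0$, we may lower each such $\alpha_i$ to a nonnegative value at which equality holds. This can only decrease $\int R(S_s^c)\,ds=\sum_i\alpha_iR_i$, so \eqref{violate} is preserved. \qed

\section{The Sum Rate}\label{sec:sum}

\subsection{Proof of Theorem \ref{thm:chain}}

By density and scaling, we may take $X_j=B(\tau_j)$ for a Brownian motion $B$ and times $0<\tau_1<\dots<\tau_L$. Fix a regular code and a test channel $\gamma$. Given $U$, the sources are again a Markov chain. Their conditional correlations satisfy $0<\rho_{ab}<1$ for $a\neq b$, and $\rho_{ac}=\rho_{ab}\rho_{bc}$ for $a\leq b\leq c$. In this subsection we put
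$$k_a:=(\rho_{aj})_j,\qquad q(z\mid\mathcal Y):=Q\big((\sqrt{K_j}\,z(j))_j\mid\mathcal Y\big),$$
so that $\delta_a=q(k_a\mid M)$. Let $\mathcal W$ be the polytope of those $w\in[0,\infty)^L$ for which
$$m_j:=\sum_aw_a\rho_{aj}^2\leq1\ \text{ for all $j$, with equality if }\gamma_j>0 .$$
We will prove that
\begin{align}
\Delta(X;[L])+\sum_aw_a\delta_a\geq0\qquad\text{for all }w\in\mathcal W. \label{chaingoal}
\end{align}
This suffices. Indeed, let $\gamma$ attain $R_g(D)$, where $D$ is the distortion of the code. We have $\partial_{\gamma_j}2I(X;U)=K_j$ and $\partial_{\gamma_j}K_a=-K_aK_j\rho_{aj}^2$. The Karush--Kuhn--Tucker conditions therefore give $w\in\mathcal W$ with $w_a(D_a-K_a)=0$. By \eqref{root}, $w_a\delta_a\leq0$. Hence $\Delta(X;[L])\geq0$, and $R([L])\geq R_g(D)$.

\emph{The vertices of $\mathcal W$.} It is enough to prove \eqref{chaingoal} when $w$ is a vertex. If $w=0$, then $\gamma=0$ and the claim is trivial. Otherwise let $a_1<\dots<a_h$ be the support of $w$.

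We claim that $m_j<1$ off the support. For $j<a_1$ or $j>a_h$ this is clear. Suppose that $a<j<c$, where $a,c$ are consecutive in the support. Then $m_j=Ax+C/x$ with $x=\rho_{aj}^2$, where $A,C>0$ do not depend on $j\in[a,c]$. The claim follows by strict convexity.

Thus $\gamma_j=0$ off the support. Since $w$ is a vertex, all $h$ constraints on the support must be tight. They determine $w$, because $(\rho_{ab}^2)$ is positive definite. To solve them, attach to consecutive support points $a<c$ the number $\theta:=(1-\rho_{ac}^2)/(1+\rho_{ac}^2)$. Let $\theta_a^-,\theta_a^+$ be the numbers attached to the gaps on the left and right of $a$, with $\theta_{a_1}^-=\theta_{a_h}^+:=1$. Then
\begin{align}
w_a=\tfrac12(\theta_a^-+\theta_a^+). \label{weights}
\end{align}
Indeed, for these weights induction gives $\sum_{b\leq a}w_b\rho_{ab}^2=\frac12(1+\theta_a^+)$ and $\sum_{b\geq a}w_b\rho_{ab}^2=\frac12(1+\theta_a^-)$, so $m_a=1$.

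\emph{The edges.} For $1\leq j<L$, define vectors $l_j,r_j\in\R^L$ by
$$l_j(b):=(1-\rho_{j,j+1}^2)^{1/2}\rho_{bj}1_{b\leq j},\qquad r_j(b):=(1-\rho_{j,j+1}^2)^{1/2}\rho_{j+1,b}1_{b>j}.$$
Let $\Lambda_j^-$ and $\Lambda_j^+$ be the averages of $q(l_j\mid B(\tau),M_{\leq j})$ and $q(r_j\mid B(\tau),M_{>j})$, respectively, over uniform $\tau\in[\tau_j,\tau_{j+1}]$. Lemma \ref{lem:info} and \eqref{order}, with $\xi=X_j$ and with $\xi=X_{j+1}$, give
\begin{align*}
\Delta_j^-&:=\Delta(X_j;\{\leq j\})-\Delta(X_{j+1};\{\leq j\})\geq-\Lambda_j^-,\\
\Delta_j^+&:=\Delta(X_{j+1};\{>j\})-\Delta(X_j;\{>j\})\geq-\Lambda_j^+ .
\end{align*}
For $i\leq j$, condition on a uniformly chosen point of each of the two edges, using the same point if $i=j$. This shows that
\begin{align}
q(xl_i+yr_j\mid M)\geq x^2\Lambda_i^-+y^2\Lambda_j^+\qquad\text{for all }x,y\in\R. \label{pair}
\end{align}

For every $a$, the chain rule gives $\Delta(X;[L])=\Delta(X_a;[L])+\sum_{j<a}\Delta_j^-+\sum_{j\geq a}\Delta_j^+$. The terms $\Delta_j^-$ with $j<a_1$ and $\Delta_j^+$ with $j\geq a_h$ are nonnegative, since their gaussian parts vanish. Averaging the choices $a=a_1$ and $a=a_h$, and using \eqref{root}, we find
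$$2\Delta(X;[L])\geq-\delta_{a_1}-\delta_{a_h}-\sum_{a_1\leq j<a_h}(\Lambda_j^-+\Lambda_j^+).$$
By \eqref{weights}, it remains to prove the following for consecutive support points $a<c$, with $p:=\rho_{ac}$:
\begin{align}
\sum_{a\leq j<c}(\Lambda_j^-+\Lambda_j^+)\leq\frac{1-p^2}{1+p^2}(\delta_a+\delta_c). \label{gapineq}
\end{align}

\emph{One gap.} Let $j_-,j_+$ be random indices in $\{a,\dots,c-1\}$ with
$$\PP(j_-=j)=\frac{l_j(a)^2}{1-p^2},\qquad\PP(j_+=j)=\frac{r_j(c)^2}{1-p^2}.$$
The sums telescope to $\PP(j_-<j)=(1-\rho_{aj}^2)/(1-p^2)$ and $\PP(j_+<j)=\rho_{jc}^2\,\PP(j_-<j)$. So the indices can be coupled with $j_-\leq j_+$. Put $l:=l_{j_-}/l_{j_-}(a)$ and $r:=r_{j_+}/r_{j_+}(c)$. Telescoping again,
$$\EE l=\frac{k_a-pk_c}{1-p^2},\qquad\EE r=\frac{k_c-pk_a}{1-p^2},\qquad\text{so that}\quad\EE(l\pm r)=\frac{k_a\pm k_c}{1\pm p}.$$
The vectors $l-\EE l$ and $r-\EE r$ are supported strictly between $a$ and $c$, where $\gamma_j=0$. On such vectors $q(\cdot\mid M)\leq0$, because there $\varphi_j=\psi_j$ and the $\psi_j$ are orthogonal. Hence \eqref{pair} gives, for both signs,
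$$\frac1{1-p^2}\sum_{a\leq j<c}(\Lambda_j^-+\Lambda_j^+)\leq\EE\,q(l\pm r\mid M)\leq\frac{q(k_a\pm k_c\mid M)}{(1\pm p)^2}.$$
Multiply by $(1\pm p)^2$ and add the two inequalities. The parallelogram identity yields \eqref{gapineq}. \qed

\begin{remark}\label{rmk:AR}
In Example \ref{ex:AR}, the matrix $(dp^{|i-j|})^{-1}-\Sigma^{-1}$ is diagonal, and it is nonnegative because $p\leq r$. Its diagonal is a test channel with $K_i=d$ for all $i$. The weights \eqref{weights} with full support lie in $\mathcal W$, so \eqref{chaingoal} shows that this test channel is optimal.
\end{remark}

\subsection{Proof of Proposition \ref{prop:gap}}

We use the following case of the main achievability theorem of \cite{KP}. Let $X_1,X_2$ be positively correlated standard gaussians, and let $V$ be the multiple of $X_1-X_2$ with unit variance. Then separate encoders of $X_1$ and $X_2$ can convey $V$ with distortion $d\leq1$ whenever $e^{-2R_1}+e^{-2R_2}\leq d$.

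Fix $c>0$. For a large integer $k$, put $\epsilon^2:=c/k$. Let $X_1,X_2$ have correlation $1-2\epsilon^2$, so that $V=(X_1-X_2)/(2\epsilon)$. Add $k$ sources $X_{2+j}:=\epsilon V+N_j$, with independent standard gaussians $N_j$. Take $D_1=D_2=1$ and $D_{2+j}=1+\epsilon^2/2$. Conveying $V$ with distortion $1/2$ meets these constraints, so $R_{\rm sum}(D)\leq\log4$.

Now consider any gaussian test channel, and put $I:=I(X;U)$. Since $|\Cov(X_i,V)|=\epsilon$ for all $i$ and $\Cov(U)$ dominates the identity, $\Var\EE[V\mid U]\leq\epsilon^2\sum_i\gamma_i$. Also $e^{2I}=\det\Cov(U)\geq1+\sum_i\gamma_i$. By convexity of the exponential,
$$\Var\EE[V\mid U]\leq\min\{1,\epsilon^2(e^{2I}-1)\}\leq\frac{2I}{\log(1+\epsilon^{-2})}.$$
By independence of the $N_j$, we have $\sum_j\Var\EE[N_j\mid U]\leq2\sum_jI(N_j;U)\leq2I$. Hence, once $k$ is large enough in terms of $c$,
$$\sum_{j=1}^k(\Var X_{2+j}-K_{2+j})\leq2c\Var\EE[V\mid U]+4I\leq5I .$$
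The distortion constraints require the left side to be at least $c/2$, so $I\geq c/10$. The last display is linear in the rate and the distortions, so it also holds under time sharing. \qed

\section{Connections to other extremal problems}\label{sec:conn}

\subsection{The forward-reverse Brascamp--Lieb inequality}

Given $M=m$, the sources have density proportional to their gaussian density times $\prod_ip_i(m_i|x_i)$. Among all couplings of its marginals, this law maximizes entropy minus the quadratic cost defined by $\Sigma^{-1}$. The converse is thus an extremal problem for maximum-entropy couplings, as is the entropic form of the inequality in \cite{CL}.

Up to a function of the messages, $(\varphi_i)$ is the score of this coupling relative to the gaussian coupling produced by the test channel. Its conditional expectations play the part of the F\"ollmer drift in \cite{Lehec13}. In \cite{CL}, the Brownian motion has the covariance of the optimal gaussian coupling, and the optimality conditions become an inequality between drift energies. Here that role is played by the passage from \eqref{kkt} to $G\geq0$.

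\subsection{Earlier converses}

The case $L=2$ of Theorem \ref{thm:main} contains the theorem of \cite{WTV}, of which other proofs appear in \cite{WCW,Courtade}. Keeping only the constraint on $X_0$ gives the CEO theorem.

Several ingredients come from this literature. The rates $I(X_i;M_i\mid X_0)$ are those of \cite{O05,PTR}. Conditioning on a variable that decouples the sources is central to \cite{WTV,WCW}, and the monotonicity of $Q$ is a linearized relative of the covariance comparison in \cite{WCW}. Fisher information arguments for CEO problems appear in \cite{EU,WC}, and gaussian optimality conditions guide the broadcast channel converse of \cite{WSS}. The new steps are to average the decoupling variable along a path, and to keep the forms $P_i$ rather than discard them as nonnegative. This lets the gain in \eqref{od} offset the loss in \eqref{oc}.

The sources in Theorems \ref{thm:main} and \ref{thm:chain} are Markov on a star and on a path, respectively. I do not know whether $\cR=\cG$ for every gaussian tree.

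\appendix
\section{Reduction to regular codes}\label{app}

Fix the encoding and decoding maps of a code. Apply them to a gaussian input vector $X'$, and measure distortion against targets that are jointly gaussian with $X'$. Each distortion is a constant plus the integral of a bounded function and of a bounded function times a linear one, against the density of $X'$. By dominated convergence, it is continuous in the joint covariance as long as $\Cov(X')$ is positive definite. So we may perturb the sources and add a little private noise at each encoder, while keeping the rates and changing the distortions arbitrarily little.

Suppose that \eqref{BT} holds along a convergent sequence of models and pairs $(R,D)$. The corresponding test channels are bounded, since
$$e^{2R([L])}\geq\det\Cov(U)\geq1+\sum_i\gamma_i\Sigma_{ii}.$$
The quantities $F_\gamma(A)$ and $K_i(\gamma)$ are jointly continuous in $\gamma$ and the covariance. Hence \eqref{BT} holds in the limit. The same argument applies when only the constraint for $A=[L]$ is kept. This justifies the reductions in Sections \ref{sec:factor} and \ref{sec:sum}, and the passage from codes to the closed set $\cR$.

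\end{document}
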